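\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\title{Growth of the uniform estimate and the optimal H\"older exponent for the quaternionic Calabi problem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\eps{\varepsilon}
\def\Om{\Omega}
\def\om{\omega}
\def\pt{\partial}
\def\qed{ Q.E.D.}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\maketitle

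\begin{abstract}
We estimate how large and how rough a solution $\phi$ of the quaternionic Calabi problem with density $f\in L^p$, $p>2$, can be. On a compact HKT-manifold with trivial canonical bundle the optimal exponent of growth of $\|\phi\|_\infty$ in terms of $\|f\|_p$ is $p/(2p-2)$. On any compact hyper-Hermitian manifold this exponent is at most $p/(p-2)$, and $\phi$ is H\"older continuous with exponent $c/(1+\|\phi\|_\infty)$. The latter order of magnitude is optimal, even for smooth positive densities on a fixed locally flat HKT-manifold. In particular solutions need not be Lipschitz.
\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Preliminaries and the main results.}
Theorem \ref{T:main} below strengthens the uniform estimate of Alesker and Shelukhin \cite{AS17}, and Theorem \ref{T:sharp} shows in what sense it is optimal.

The quaternionic Monge-Amp\`ere operator goes back to Alesker \cite{A03}; Alesker and Verbitsky carried it over to hypercomplex manifolds \cite{AV06} and posed the quaternionic Calabi problem \cite{AV10}. A uniform estimate was obtained under additional hypotheses in \cite{AV10}, \cite{AS13}, and on all compact HKT-manifolds in \cite{AS17}. Sroka found a shorter proof \cite{S20}, and later showed \cite{S24} that on any compact hyper-Hermitian manifold a bound on the $L^p$-norm of the right hand side, $p>2$, or even on a suitable Orlicz norm, is enough. Smooth solutions were constructed by Alesker \cite{A13} on flat hyperK\"ahler manifolds, by Dinew and Sroka \cite{DS} on hyperK\"ahler manifolds, and by Gentili and Vezzoni \cite{GV} on locally conformally hyperK\"ahler ones. Gentili, Trusiani and Vezzoni \cite{GTV} constructed continuous solutions on locally flat HKT-manifolds with trivial canonical bundle. For weak solutions in domains of $\HH^n$ and their H\"older continuity see \cite{S20b}, \cite{KS}.

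We now fix the terminology.

\begin{definition}
A \textit{hypercomplex manifold} $M^{4n}$ carries complex structures $I,J,K$ with $IJ=-JI=K$, acting on $TM$ from the right. A Riemannian metric $g$ preserved by them is \textit{hyper-Hermitian}. It corresponds to a form $\Om$ of type $(2,0)$ with respect to $I$ through $g(\xi,\xi)=\Om(\xi,\xi J)$, and it is \textit{HKT} if $\pt\Om=0$. One sets $\pt_J=J^{-1}\circ\bar\pt\circ J$.
\end{definition}

Throughout the paper $(M,I,J,K,\Om)$ is a compact connected hyper-Hermitian manifold, $d$ is its distance function, and $dV$ is its volume measure normalized to have mass 1. Given $F\in C^\infty(M,\RR)$, the quaternionic Calabi problem asks for a constant $A>0$ and a function $\phi$ with
\begin{equation}\label{E:CY}
(\Om+\pt\pt_J\phi)^n=Ae^F\Om^n.
\end{equation}
The theorem of \cite{AS17} bounds a smooth solution with $A=1$ and $\max\phi=0$, on an HKT-manifold, by a constant depending on $\|F\|_\infty$.

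\begin{definition}\label{D:solution}
A continuous function $\phi$ is \textit{$\Om$-plurisubharmonic} ($\Om$-psh) if $\Om+\pt\pt_J\phi\geq0$ in the sense of distributions. Such a function is a uniform limit of smooth $\Om$-psh functions $u_k$, and the measures $\frac{(\Om+\pt\pt_Ju_k)^n}{\Om^n}dV$ converge weakly to a measure $\MA(\phi)$ which depends only on $\phi$ (see Section \ref{Ss:MA}, and compare \cite{AV06}). If $\MA(\phi)=f\,dV$, we call $\phi$ a \textit{continuous solution with density $f$}.
\end{definition}

A smooth solution of (\ref{E:CY}) is a continuous solution with density $Ae^F$, because $\Om+\pt\pt_J\phi$ is nowhere degenerate and is positive at a minimum point of $\phi$. For $p=\infty$ the fractions $\frac p{p-2}$ and $\frac p{2p-2}$ below stand for $1$ and $\frac12$.

\begin{theorem}\label{T:main}
Let $2<p\leq\infty$, and let $\phi$ be a continuous solution with density $f\in L^p(M)$ and with $\max_M\phi=0$.

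(1) For every $\gamma>\frac p{p-2}$ one has $\|\phi\|_\infty\leq C\|f\|_p^\gamma$.

(2) If $\Om$ is HKT and the canonical bundle of $(M,I)$ is holomorphically trivial, then the same inequality holds for every $\gamma>\frac p{2p-2}$.

(3) On any $M$ and for all $x,y\in M$,
$$|\phi(x)-\phi(y)|\leq C'd(x,y)^\alpha,\qquad\alpha=\frac c{1+\|\phi\|_\infty}.$$

The constant $c>0$ depends only on $M,I,J,K,\Om$ and $p$. The constant $C$ depends in addition on $\gamma$, and $C'$ on an upper bound for $\|f\|_p$.
\end{theorem}

In the situation of \cite{AS17} this gives $\|\phi\|_\infty\leq Ce^{\gamma\max F}$ for all $\gamma>1$, and for all $\gamma>\frac12$ when the canonical bundle is trivial. In order to discuss optimality we need solutions to be available. They are supplied by the following statement, which covers the existence and uniqueness of continuous solutions obtained in \cite{GTV}.

\begin{proposition}\label{P:exist}
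Let $f\in L^p(M)$, $p>2$, be non-negative and not zero. There is exactly one $A>0$ for which a continuous solution with density $Af$ exists. If $f$ is bounded below by a positive constant, this solution is unique up to an additive constant.
\end{proposition}

By \textit{the} solution of (\ref{E:CY}) we will mean the continuous one with $\max\phi=0$.

\begin{theorem}\label{T:sharp}
(1) On the flat torus $\HH^n/\ZZ^{4n}$ the inequality of Theorem \ref{T:main}(2) fails for every $\gamma<\frac p{2p-2}$, already for smooth solutions.

(2) For every $n\geq3$ there are a compact locally flat HKT-manifold $M^{4n}$ and a constant $C$ with the following property. For each $\alpha\in(0,\frac12]$ there is $F\in C^\infty(M,\RR)$ such that the solution of (\ref{E:CY}) satisfies
$$\|\phi\|_\infty\leq C/\alpha\qquad\mbox{and}\qquad\phi\notin C^\alpha(M).$$

(3) For each $\alpha\in(0,\frac12]$ there are an HKT Hopf manifold $M^8$ and $F\in C^\infty(M,\RR)$ such that the solution of (\ref{E:CY}) is not in $C^\alpha(M)$.
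\end{theorem}

\begin{remark}
By part (2), the exponent in Theorem \ref{T:main}(3) is optimal up to the value of $c$, and no positive exponent serves all smooth $F$ on the given manifold. This is in contrast with the complex Monge-Amp\`ere equation on a Hermitian manifold, where the H\"older exponent depends only on $p$ and the dimension \cite{LPT}. It also follows that the conjecture on smooth solvability cannot hold in the generality in which it is formulated in \cite{AS17}. For $n=1$ the equation is linear and its solutions are smooth.
\end{remark}

\begin{remark}
Several questions are not settled here. We do not know whether Theorem \ref{T:main}(2) holds at $\gamma=\frac p{2p-2}$, or without its geometric hypotheses; so the exponent in Theorem \ref{T:main}(1) is not claimed to be optimal. The optimality of the H\"older exponent refers to continuous solutions, and leaves room for better estimates on solutions assumed to be smooth. Finally, the manifolds in Theorem \ref{T:sharp}(2),(3) have non-trivial canonical bundle, so the original conjecture of \cite{AV10} is not affected.
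\end{remark}

\subsection{Remarks on the proofs.}
Our barriers come from the complex Monge-Amp\`ere equation, by the comparison of the two operators which Sroka used in \cite{S20b}, \cite{S24}. The way they are globalized and used in a minimum principle is adapted from Guedj and Lu \cite{GL}. Theorem \ref{T:main}(2) is obtained by Ko\l odziej's iteration over sublevel sets \cite{K98}. The optimal exponent results from taking long steps: a step of length $s\geq1$ gains a factor $1/s$. The H\"older estimate uses doubling of variables \cite{IL}, with the scale as a third variable and with one barrier for all scales.

Smooth solutions are not available for approximation. Instead we solve an equation in which $\Om$ is multiplied by a function that is uniformly close to 1. This rests on a principle known from Bellman equations \cite{Kr}: a large term of order zero gives a bound on second derivatives. Our comparison principle and uniqueness proof follow ideas of Ko\l odziej and Nguyen \cite{KN15}, \cite{KN19} from Hermitian geometry.

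The rough solutions appear along a submanifold whose normal bundle has non-unitary holonomy. We detect them by a lower barrier, written as a partial Legendre transform. It was suggested by Donaldson's use of this transform for a related equation \cite{Do}.

\section{Some background on the quaternionic Hessian.}\setcounter{subsection}{1}
Let $\nabla$ be the Obata connection \cite{Ob}; it has no torsion and preserves $I,J,K$. For a function $u$ and a real covector $\ell$ define $SU(2)$-invariant quadratic forms
$$Hu(\xi)=\sum_{L\in\{1,I,J,K\}}\nabla^2u(\xi L,\xi L),\qquad Q(\ell)(\xi)=\sum_{L\in\{1,I,J,K\}}\ell(\xi L)^2.$$
We identify real $(2,0)$-forms with $SU(2)$-invariant quadratic forms, so that $\Om=g$. Then $\pt\pt_Ju$ is a universal positive multiple of $Hu$. For $\HH^n$ this is in \cite{AV06}, and the general case follows since $I,J,K$ are constant to first order in normal coordinates of $\nabla$. We absorb the multiple in the unknown function and write
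$$W_u:=\Om+\pt\pt_Ju=g+Hu,\qquad H(\chi(u))=\chi'(u)Hu+\chi''(u)Q(du).$$

An invariant form $W$ has $n$ eigenvalues relative to $g$, each of real multiplicity four. Their sum is $\tr W$ and their product is the Moore determinant $\det W$. For a $(2n,0)$-form $\sigma$ put $[\sigma]=\sigma/\Om^n$. Omitting wedge signs, we have $[W^n]=\det W$. We use the following standard facts \cite{A03}, \cite{AV06}. On non-negative forms $\det^{1/n}$ is increasing and concave, and $[W_1\cdots W_n]\geq0$. If $W>0$ then $[Q(\ell)W^{n-1}]\geq c|\ell|^2\det W/\tr W$. If $W_1,\dots,W_k\geq0$ and $\beta$ is any $(2n-2k,0)$-form, then
\begin{equation}\label{E:positive}
|[W_1\cdots W_k\,\beta]|\leq C|\beta|\,[W_1\cdots W_k\,\Om^{n-k}].
\end{equation}
For (\ref{E:positive}) it suffices to take $W_i=Q(\ell_i)$. Their product is a non-negative multiple of a similar product with quaternionically orthonormal $\ell_i$, for which the inequality is evident.

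Integrals are taken against $dV$ unless another measure is shown. By \textit{case (CY)} we mean the hypotheses of Theorem \ref{T:main}(2). In this case a theorem of Verbitsky \cite{V07} provides a holomorphic $(2n,0)$-form $\Theta$ such that $d\mu=\Om^n\wedge\bar\Theta$ is a smooth positive measure.

\begin{lemma}\label{L:ibp}
Let $T=W_1\cdots W_{n-1}$, where $W_i=a_i\Om+Hu_i\geq0$ with $u_i$ smooth and $a_i\in[0,1]$ constant. Put $|T|=\sum_S[\Om^{n-|S|}\prod_{i\in S}W_i]$, the sum being over all $S\subset\{1,\dots,n-1\}$. Then for smooth functions $w,\zeta$
$$\Big|\int\zeta\,[Hw\,T]\Big|\leq C\|\zeta\|_{C^2}\int|w|\,|T|,$$
where $C$ depends only on $M,I,J,K,\Om$. In case (CY), $\int[Hw\,T]\,d\mu=0$.
\end{lemma}
{\bf Proof.} For a $(2n-1,0)$-form $\eta$ the map $\chi\mapsto[\pt\chi\wedge\eta]$ is a complex vector field $X_\eta$, and $[\pt\eta]-\operatorname{div}X_\eta$ is linear in $\eta$ over functions. Hence $\int[\pt\eta]=\int[\vartheta\wedge\eta]$ for a fixed smooth $(1,0)$-form $\vartheta$. The same holds for $\pt_J$. Use these two identities to move $\pt$ and $\pt_J$ from $w$ to $\zeta T$. Since $\pt W_i=a_i\pt\Om$ and $\pt_JW_i=a_i\pt_J\Om$, the outcome is $\int w\sum_S[\beta_S\prod_{i\in S}W_i]$ with $|\beta_S|\leq C\|\zeta\|_{C^2}$. Now apply (\ref{E:positive}). In case (CY) the form $\pt\pt_Jw\wedge T\wedge\bar\Theta=d(\pt_Jw\wedge T\wedge\bar\Theta)$ is exact.\qed

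\medskip
We record three consequences. If $u_1,\dots,u_n,u,v$ are smooth $\Om$-psh functions bounded by $B$ in absolute value, then
\begin{equation}\label{E:CLN}
\int[W_{u_1}\cdots W_{u_n}]\leq C(B),\qquad\Big|\int\zeta(\det W_u-\det W_v)\Big|\leq C(B)\|\zeta\|_{C^2}\|u-v\|_\infty.
\end{equation}
The first bound follows by induction on the number of non-zero $u_i$, and the second from $W_u^n-W_v^n=H(u-v)\sum_jW_u^jW_v^{n-1-j}$. Next let $\chi\geq0$ be smooth and non-decreasing on $\RR$ and vanish near $-\infty$, and put $X(t)=\int_{-\infty}^t\chi$. Applying the lemma to $X(w)$ with $w=v-u$ we get
\begin{equation}\label{E:basic}
\int\chi(w)[W_vT]+\int\chi'(w)[Q(dw)T]\leq\int\chi(w)[W_uT]+C\int X(w)|T|.
\end{equation}
Here $C$ does not depend on $B$. In case (CY) the inequality holds for the measure $\mu$ without the last term.

\section{Proof of the main theorem and of some auxiliary estimates.}
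It is enough to treat finite $p$. We fix $p_0\in(2,p)$ and put
$$\beta=1-\frac1{p_0},\qquad\theta=\frac1{p_0}-\frac1p.$$
As $p_0\to2$ we have $\frac\beta\theta\to\frac p{p-2}$ and $\frac\beta{\beta+\theta}\to\frac p{2p-2}$. In this section constants depend only on $M,I,J,K,\Om,p,p_0$.

\subsection{Three lemmas on plurisubharmonic functions.}

\begin{lemma}\label{L:barrier}
There is $c_0>0$ such that for every continuous $h\geq0$ with $\|h\|_{p_0}\leq c_0$ there exists a smooth $\Om$-psh function $\rho$ with $0\leq\rho\leq1$ and $\det W_\rho\geq h$.
\end{lemma}
{\bf Proof.} Let first $h$ be smooth and positive with $\|h\|_{p_0}\leq1$. Fix finitely many $I$-holomorphic coordinate balls $B_j'\Subset B_j$ such that the $B_j'$ cover $M$. The complex Dirichlet problem $\det(v_{k\bar l})=h^2$ in $B_j$, $v=0$ on $\pt B_j$, has a smooth strictly plurisubharmonic solution $v_j$ \cite{CKNS}. As $h^2$ is bounded in $L^{p_0/2}$ and $p_0/2>1$, Ko\l odziej's estimate \cite{K96} gives $-C_1\leq v_j\leq0$.

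The form $\nabla^2v_j(\xi,\xi)+\nabla^2v_j(\xi I,\xi I)$ is a fixed positive multiple of the Levi form of $v_j$, and $Hv_j(\xi)$ is the sum of its values at $\xi$ and $\xi J$. Thus $Hv_j$ dominates it, and comparing real determinants we obtain $\det Hv_j\geq ch$.

Fix $\chi_j\in C^\infty(M)$ with $\chi_j\leq-C_1-2$ on $B_j'$ and $\chi_j\geq2$ near $M\setminus B_j$. A regularized maximum $\tilde v_j$ of $v_j$ and $\chi_j$, extended by $\chi_j$, is smooth on $M$, equals $v_j$ on $B_j'$, and satisfies $|\tilde v_j|\leq C$, $H\tilde v_j\geq-Cg$. Let $v=\sum_j\tilde v_j$. For a large constant $C_2$ the function $\rho=(v-\min v)/C_2$ takes values in $[0,1]$, and $W_\rho\geq Hv_j/C_2$ on $B_j'$. So $\det W_\rho\geq cC_2^{-n}h$. The lemma follows by scaling $h$ and approximating it from above.\qed

\begin{lemma}\label{L:green}
For a smooth $\Om$-psh function $u$ put $m_r(x)=\max_{d(x,x')\leq r}u(x')-u(x)$. Then $\int m_r\leq Cr$. In particular $\int(\max u-u)\leq C$.
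\end{lemma}
{\bf Proof.} The operator $\Delta=\tr H$ is elliptic and kills constants. By standard linear theory (compare \cite{AS13}) there is a smooth positive probability measure $\mu_0$ with $\int\Delta v\,d\mu_0=0$ for all $v$, and there is a Green function:
$$u(x)=\mathrm{const}-\int G(x,y)\Delta u(y)\,d\mu_0(y),\qquad0\leq G\leq Cd^{2-4n},\quad|\nabla_xG|\leq Cd^{1-4n}.$$
The measure $\nu=(n+\Delta u)\mu_0$ is non-negative of mass $n$, and $\int G(\cdot,y)\,d\mu_0(y)$ is a fixed Lipschitz function. If $d(x,x')\leq r$ then $G(x,y)-G(x',y)\leq K_r(x,y)$, where $K_r=Cd^{2-4n}$ for $d=d(x,y)\leq2r$ and $K_r=Crd^{1-4n}$ otherwise. Hence $m_r(x)\leq Cr+\int K_r(x,y)\,d\nu(y)$. It remains to integrate in $x$, using $\int K_r(x,y)\,dV(x)\leq Cr$.\qed

\begin{lemma}\label{L:volume}
Let $u$ be a smooth $\Om$-psh function with $\max u=0$, and let $V(t)=\Vol\{u<-t\}$. Then
\begin{equation}\label{E:decay}
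V(t)^\beta\leq C/t\qquad(t>0).
\end{equation}
In case (CY) one has in addition
\begin{equation}\label{E:step}
V(t+3s)^\beta\leq CV(t)+\frac Cs\int_{\{u<-t\}}\det W_u\qquad(t\geq0,\ s\geq1).
\end{equation}
\end{lemma}
{\bf Proof.} Let $E=\{u<-t-3s\}$, which we may assume non-empty. Apply Lemma \ref{L:barrier} to a continuous function approximating $c_0\Vol(E)^{-1/p_0}1_E$ from below, and subtract 1. We get an $\Om$-psh function $\rho$ with
$$-1\leq\rho\leq0,\qquad\int_E\det W_\rho\geq\tfrac12c_0\Vol(E)^\beta.$$
Fix a smooth non-decreasing $\chi$ equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$.

To prove (\ref{E:step}) put $\tilde u=(u+t)/s$ and $w=\rho-\tilde u$. Then $0\leq W_{\tilde u}\leq\Om+W_u/s$, and
\begin{equation}\label{E:cutoff}
1_E\leq\chi(w)\leq1_{\{u<-t\}}.
\end{equation}
Applying (\ref{E:basic}) $n$ times gives $\int\chi(w)[W_\rho^n]\,d\mu\leq\int\chi(w)[W_{\tilde u}^n]\,d\mu$. Therefore
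$$\int_E[W_\rho^n]\,d\mu\leq\mu\{u<-t\}+\frac{2^n}s\max_{1\leq j\leq n}\int_{\{u<-t\}}[W_u^j\Om^{n-j}]\,d\mu.$$
Now use (\ref{E:basic}) with the constant function $v=-t$ and with cut-offs increasing to $1_{(0,\infty)}$. It shows that the last integral is non-decreasing in $j$. This proves (\ref{E:step}).

To prove (\ref{E:decay}) take $s=t\geq1$. Fix a smooth convex non-decreasing function $\zeta\geq-5$ with $\zeta(x)=x$ for $x\geq-4$, and put $\tilde u=1+\zeta(u/t)$, $w=\rho-\tilde u$. Then (\ref{E:cutoff}) still holds, and
$$S:=\Om/t+H\tilde u\geq0,\qquad0\leq W_{\tilde u}\leq\Om+S,\qquad|\tilde u-1|\leq\min(5,|u|/t).$$
Since $w\leq4$, we have $X(w)\leq4\chi(w)$. So (\ref{E:basic}) bounds the integral of $\chi(w)$ against a product of the forms $W_\rho,W_{\tilde u},\Om$ by similar integrals with fewer factors $W_\rho$. By induction
$$V(4t)^\beta\leq C\sum_{j=0}^n\int\chi(w)[W_{\tilde u}^j\Om^{n-j}]\leq CV(t)+C\sum_{j=1}^n\sigma_j,\qquad\sigma_j:=\int[S^j\Om^{n-j}].$$
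Lemma \ref{L:green} gives $V(t)\leq C/t$ and $\int|\tilde u-1|\leq C/t$. Lemma \ref{L:ibp}, applied to $\tilde u-1$, then gives $\sigma_j\leq\sigma_{j-1}/t+C/t+C\sum_{1\leq l<j}\sigma_l$. Hence $\sigma_j\leq C/t$ for $j\geq1$. This proves (\ref{E:decay}) for $t\geq4$; for $t\leq4$ it is trivial.\qed

\subsection{Estimates for approximate solutions.}

\begin{definition}
Let $0\leq\delta\leq\frac1{10}$. A smooth function $u$ is a \textit{$\delta$-solution with density $f$} if there is a smooth function $\eps$ with $0\leq\eps\leq\delta$ such that $W_u-\eps g>0$ and $\det(W_u-\eps g)=f$.
\end{definition}

Note that a $\delta$-solution is $\Om$-psh and satisfies $\det W_u\geq f$.

\begin{lemma}\label{L:min}
Let $u$ be a $\delta$-solution with density $f$. Let $\chi\colon M\to[0,1]$ be continuous, with $\|f\chi\|_{p_0}\leq2^{-n}c_0$. Then there is a point $x$ with $\chi(x)<1$ and $u(x)\leq\min u+1$.
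\end{lemma}
{\bf Proof.} Take $\rho$ from Lemma \ref{L:barrier} for $h=2^nf\chi$, and let $x$ be a minimum point of $u-\rho/2$. At $x$ we have $W_u-\eps g\geq\frac12W_\rho+(\frac12-\delta)g$. Hence $f(x)>2^{-n}h(x)=f(x)\chi(x)$.\qed

\begin{proposition}\label{P:apriori}
Let $u$ be a $\delta$-solution with density $f$, let $\|f\|_p\leq N$, and put $B=1+\osc u$. Then $N\geq c$, $\osc u\leq CN^{\beta/\theta}$, and
\begin{equation}\label{E:holder}
|u(x)-u(y)|\leq B\Big(5\delta+2\big(d(x,y)/s_0\big)^{c/B}\Big),
\end{equation}
where $c>0$ is a constant and $s_0>0$ depends in addition on $N$.
\end{proposition}
{\bf Proof.} {\it Step 1: the uniform bound.} Lemma \ref{L:min} with $\chi\equiv1$ shows that $N>2^{-n}c_0$. Normalize $\max u=0$ and take $\chi=\min(1,(-u-t)_+)$. By H\"older's inequality and (\ref{E:decay}),
$$\|f\chi\|_{p_0}\leq NV(t)^\theta\leq CNt^{-\theta/\beta}.$$
So the lemma applies with $t=CN^{\beta/\theta}$, and gives $u\geq-t-2$.

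\medskip
{\it Step 2: moving two points together.} Fix a connection preserving $g,I,J,K$ (torsion is allowed), and $r_0$ smaller than the injectivity radius of $g$. For $d(x,y)\leq r_0$ let $P\colon T_xM\to T_yM$ be its parallel transport along the shortest $g$-geodesic. This is an $\HH$-linear isometry. Let $\exp$ be the exponential map of the Obata connection. For small $t$ the function $d(\exp_xt\xi,\exp_ytP\xi)^2$ is smooth in all its variables, non-negative, and zero when $x=y$. Thus it vanishes to second order along $\{x=y\}$, and so do its derivatives in $t$. Consequently
\begin{equation}\label{E:coupling}
\frac{d^2}{dt^2}\Big|_{t=0}d(\exp_xt\xi,\exp_ytP\xi)^2\leq\tfrac14C_0\,d(x,y)^2|\xi|^2.
\end{equation}

\medskip
{\it Step 3: one barrier for all scales.} From now on normalize $u$ so that $1\leq u\leq B$. Put
$$c_1=\min\Big(\frac1{2C_0},\frac\theta{2(n+\theta)}\Big),\qquad a=\frac{c_1}B.$$
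For $s_0\leq r_0$ let $s_j=2^{-j}s_0$ and $\tau_j=2^{-(j+1)a}$. With $m_r$ as in Lemma \ref{L:green}, define
$$h=f\sum_{j\geq0}(2/\tau_j)^{n+\theta}\,m_{s_j}^\theta.$$
Since $u$ is Lipschitz and $a(n+\theta)\leq\theta/2$, the series converges uniformly and $h$ is continuous. Moreover $\|fm_r^\theta\|_{p_0}\leq N\|m_r\|_1^\theta\leq CNr^\theta$, so that $\|h\|_{p_0}\leq CNs_0^\theta$. We choose $s_0$ so that this is at most $c_0$, and take $\rho$ from Lemma \ref{L:barrier}.

\medskip
{\it Step 4: the maximum principle.} For $0<s\leq s_0$ let $\tau=\tau(s)=5\delta+(1-5\delta)(s/s_0)^a$. Then $(s/s_0)^a\leq\tau\leq1$ and $s\tau'\leq a\tau$. We claim that
$$\Phi(x,y,s):=(1-\tau)u(y)+\frac\tau2\rho(x)-u(x)-B\frac{d(x,y)^2}{s^2}\leq0.$$
Wherever $\Phi>0$, we have $s<s_0$, $d(x,y)<s$ and $u(y)-u(x)>\tau/2$. As $u$ is Lipschitz and $a<1$, these inequalities keep $s$ away from 0. So if the claim is false, $\Phi$ has a positive maximum at an interior point $(x,y,s)$. Choose $j$ with $s_{j+1}\leq s\leq s_j$. Then $\tau\geq\tau_j$ and $m_{s_j}(x)>\tau_j/2$, whence
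\begin{equation}\label{E:h-large}
h(x)\geq(2/\tau)^nf(x).
\end{equation}
The equation $\pt_s\Phi=0$ gives
$$2Bd(x,y)^2/s^2=s\tau'\big(u(y)-\rho(x)/2\big)\leq c_1\tau.$$
Differentiate $\Phi$ twice along $(\exp_xt\xi L,\exp_ytP\xi L)$ and sum over $L=1,I,J,K$. By (\ref{E:coupling}) and the choice of $c_1$,
$$Hu(x)\geq(1-\tau)P^*Hu(y)+\frac\tau2H\rho(x)-\frac\tau4g.$$
Since $P^*Hu(y)\geq-g$, it follows that $W_u\geq\frac\tau2W_\rho+\frac\tau4g$ at $x$. As $\tau/4>\delta$, we get $f(x)>(\tau/2)^nh(x)$. This contradicts (\ref{E:h-large}) and proves the claim.

For $0<d(x,y)\leq s_0$ the claim with $s=(s_0d(x,y))^{1/2}$ gives (\ref{E:holder}) with $c=c_1/2$. For $d(x,y)>s_0$ the inequality is obvious.\qed

\subsection{Proof of Theorem \ref{T:main}.}
We rely on the next result. It is proved in Section \ref{S:approx}, where Proposition \ref{P:apriori} is used but Theorem \ref{T:main} is not.

\begin{theorem}\label{T:approx}
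Let $\phi$ be a continuous solution with density $f\in L^p$, $2<p<\infty$. Let $f_k$ be smooth positive functions converging to $f$ in $L^p$. After passing to a subsequence, there are $\delta_k$-solutions $u_k$ with densities $e^{\eta_k}f_k$ such that $\delta_k\to0$, and $u_k\to\phi$, $\eta_k\to0$ uniformly.
\end{theorem}

Parts (1) and (3) of Theorem \ref{T:main} follow by letting $k\to\infty$ in Proposition \ref{P:apriori}; for (1) we take $p_0$ close to 2. We also get $N:=\|f\|_p\geq c$.

For part (2) let $V(t)=\Vol\{\phi<-t\}$. Apply Lemma \ref{L:volume} to $u_k-\max u_k$ at a level $t'>t$, let $k\to\infty$, and then let $t'\to t$. By weak convergence of the measures and H\"older's inequality, $V$ satisfies (\ref{E:decay}) and
\begin{equation}\label{E:iteration}
V(t+3s)^\beta\leq C_3V(t)+\frac{C_3N}sV(t)^{\beta+\theta}\qquad(s\geq1).
\end{equation}
Lemma \ref{L:min}, applied to $u_k$ with $\chi=\min(1,(-\phi-t)_+)$, shows that
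\begin{equation}\label{E:finish}
NV(t)^\theta<2^{-n}c_0\quad\Longrightarrow\quad\phi\geq-t-2.
\end{equation}
Put $v_j=2^{-j}c_2N^{-1/(\beta+\theta)}$, with the constant $c_2$ so small that $C_3v_0^{1-\beta}\leq\frac14$. By (\ref{E:decay}), $V(t_0)\leq v_0$ for $t_0=CN^{\beta/(\beta+\theta)}$. Define
$$t_{j+1}=t_j+3(1+4C_3Nv_j^\theta).$$
If $V(t_j)\leq v_j$, then (\ref{E:iteration}) gives $V(t_{j+1})^\beta\leq v_j^\beta/2\leq v_{j+1}^\beta$. So $V(t_j)\leq v_j$ for all $j$, and (\ref{E:finish}) applies to $t_j$ for some $j\leq C\log(2+N)$. Since $\sum_jNv_j^\theta\leq CN^{\beta/(\beta+\theta)}$, we conclude that $\|\phi\|_\infty\leq CN^{\beta/(\beta+\theta)}$. It remains to take $p_0$ close to 2.\qed

\section{Proofs of Theorem \ref{T:approx} and Proposition \ref{P:exist}.}\label{S:approx}

\subsection{An equation which always has a smooth solution.}

\begin{proposition}\label{P:aux}
There is $\Lambda>0$, depending only on $M,I,J,K,\Om$, such that for every $\lambda>0$ and all $F,h\in C^\infty(M,\RR)$ there is a unique smooth $u$ with
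\begin{equation}\label{E:aux}
W:=W_u-\Lambda(u-h)g>0,\qquad\log\det W=\lambda u+F.
\end{equation}
If a smooth $v$ is a subsolution, that is, it satisfies (\ref{E:aux}) with $\geq$ in place of the last equality, then $v\leq u$.
\end{proposition}
{\bf Proof.} At a positive maximum of $v-u$ the form $W$ built from $v$ would be smaller than the one built from $u$, while having a larger determinant. This proves the last assertion and uniqueness.

For existence we use the continuity method along $(tF,th)$, starting from $u=0$. The linearized operator is elliptic with a negative coefficient of order zero, hence invertible. So only a priori estimates are needed. Below $C_0$ depends only on $M,I,J,K,\Om$, while $C$ may also depend on $\Lambda,\lambda,F,h$.

At a maximum of $u$ we have $0<W\leq(1-\Lambda(u-h))g$, which bounds $u$ from above. At a minimum, either $u\geq\min(0,\min h)$ or $(1+\Lambda(h-u))^n\leq e^F$. So $|u|\leq C$.

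Let $D\geq0$ be the maximum of $\nabla^2u(e,e)$ over all unit vectors, attained at $e\in T_xM$. From $\tr W>0$ we get $|\nabla^2u|\leq C_0D+C$ on $M$. The tensor $\nabla^2u-Dg$ is non-positive and vanishes on $(e,e)$. Transport $e$ by $\nabla$ along the Obata geodesic with velocity $\xi\in T_xM$ and differentiate twice. This gives
$$\nabla^4u(\xi,\xi,e,e)\leq D\,(\nabla^2g)(\xi,\xi,e,e)\leq C_0D|\xi|^2.$$
Since $\nabla$ has no torsion, interchanging the two pairs of arguments produces an error of at most $C_0(|\nabla^2u|+|\nabla u|)|\xi|^2$. Since $I,J,K$ are parallel, we obtain at $x$
$$\nabla_e\nabla_eW\leq\big(C_0D-\Lambda D+C(1+|\nabla u|)\big)g.$$
We fix $\Lambda=C_0+1$ with this value of $C_0$. Now differentiate the equation twice along the geodesic with velocity $e$, in a parallel frame. Concavity of $\log\det$ and $\lambda D\geq0$ give $W^{ij}(\nabla_e\nabla_eW)_{ij}\geq-C$, where $W^{ij}$ is the inverse real matrix. Also $W^{ij}g_{ij}\geq4n(\det W)^{-1/n}\geq1/C$. Hence $D\leq C(1+\|\nabla u\|_\infty)$. By interpolation $\|\nabla u\|_\infty\leq C(1+D)^{1/2}$, so $D\leq C$.

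Thus $u$ is bounded in $C^2$ and $g/C\leq W\leq Cg$. The equation is then uniformly elliptic and concave in the real Hessian. The Evans--Krylov and Schauder estimates \cite[Theorem 17.14 and Chapter 6]{GT} bound all higher derivatives.\qed

\begin{corollary}\label{C:delta}
For every $\lambda>0$, $\delta\in(0,\frac1{10}]$ and $F\in C^\infty(M,\RR)$ there is a $\delta$-solution $u$ with density $e^{\lambda u+F}$.
\end{corollary}
{\bf Proof.} Denote the solution of (\ref{E:aux}) by $Rh$. The map $R$ is increasing and concave, by the assertion on subsolutions and the concavity of $\log\det$. Put $\eta=1/(2\Lambda)$. If $u_0$ is a sufficiently negative constant, then $u_0+\eta$ is a subsolution for $h=u_0$, so $Ru_0\geq u_0+\eta$. Choose $B>\eta$ with $\lambda(u_0+B)+F\geq0$. Evaluating the equation at a maximum point gives $R(u_0+B)\leq u_0+B$. So the functions $u_j=R^ju_0$ increase and are bounded by $u_0+B$.

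Let $\theta_j=1-(1-\eta/B)^j$. We claim that $u_j-u_0\geq\theta_j(u_k-u_0)$ for all $j,k$. This is clear for $j=0$. If it holds for $j$, then
$$u_{j+1}\geq R\big(\theta_ju_k+(1-\theta_j)u_0\big)\geq\theta_ju_k+(1-\theta_j)(u_0+\eta)\geq u_0+\theta_{j+1}(u_k-u_0).$$
Taking $k=j+1$ we get $0\leq u_{j+1}-u_j\leq(1-\theta_j)B$. For large $j$ the function $u=u_{j+1}$ is as required, with $\eps=\Lambda(u_{j+1}-u_j)$.\qed

\subsection{The Monge-Amp\`ere measure and a comparison principle.}\label{Ss:MA}
We first justify Definition \ref{D:solution}. The use of a large $\lambda$ for smoothing is taken from Berman \cite{Be}.

\begin{lemma}\label{L:smooth}
A continuous $\Om$-psh function $\phi$ is a uniform limit of smooth ones.
\end{lemma}
{\bf Proof.} If $u$ is smooth and $u-\phi$ has a minimum at $x$, then $W_u(x)\geq0$. Indeed, the trace of $g+H\phi$ with respect to any hyper-Hermitian metric is a non-negative distribution, and a continuous distributional subsolution of a linear elliptic equation with smooth coefficients is a viscosity subsolution \cite{Is}.

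Given $\delta>0$, take a smooth $h$ with $|h-\phi|\leq\delta$, and solve (\ref{E:aux}) with $F=-\lambda h$. At a positive maximum of $u-h$ we have $0<W\leq W_h$, so $e^{\lambda(u-h)}\leq C(h)$. If $u<h-\delta$ at a minimum of $u-\phi$, then $W\geq\Lambda\delta g$ there, so $(\Lambda\delta)^n\leq e^{-\lambda\delta}$. For large $\lambda$ these two remarks give $|u-\phi|\leq2\delta$. Then $W_u\geq-3\Lambda\delta g$, and $u/(1+3\Lambda\delta)$ is $\Om$-psh.\qed

\medskip
By (\ref{E:CLN}), the measure $\MA(\phi)$ is now well defined, and it is weakly continuous under uniform convergence.

\begin{lemma}\label{L:comparison}
Let $\phi,\psi$ be continuous $\Om$-psh functions, and let $Z$ be the set where $\psi-\phi$ is maximal. For no constant $b<1$ can the inequality $\MA(\phi)\leq b\MA(\psi)$ hold on a neighborhood of $Z$.
\end{lemma}
{\bf Proof.} Suppose it holds. For small $\sigma>0$ the same is true with $(1-\sigma)\psi$ in place of $\psi$ and another $b<1$, since $\MA((1-\sigma)\psi)\geq(1-\sigma)^n\MA(\psi)$. So we may assume that $\psi$ has smooth approximations $v$ with $W_v\geq\sigma g$, and that $\max(\psi-\phi)=0$. Let $u$ be smooth $\Om$-psh approximations of $\phi$, and $w=v-u$.

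Take $\chi$ as in (\ref{E:basic}), positive exactly on $(-s,\infty)$. For close approximations $w\leq s$, and so $X(w)\leq2s\chi(w)$. Put $a_j=\int\chi(w)[W_u^jW_v^{n-j}]$. As $\Om\leq W_v/\sigma$, inequality (\ref{E:basic}) gives $a_j\leq a_{j+1}+Cs\sigma^{-n}\max_la_l$. Hence $(1-nCs\sigma^{-n})a_0\leq a_n$ for small $s$. In the limit, again for small $s$,
$$(1-nCs\sigma^{-n})\int\chi(\psi-\phi)\MA(\psi)\leq\int\chi(\psi-\phi)\MA(\phi)\leq b\int\chi(\psi-\phi)\MA(\psi).$$
The last integral is positive because $\MA(\psi)\geq\sigma^ndV$. Taking $s$ small enough we get a contradiction.\qed

\medskip
The lemma proves the uniqueness of $A$ in Proposition \ref{P:exist}. It also shows that the equation $\MA(u)=e^uf\,dV$ has at most one continuous $\Om$-psh solution.

\subsection{Existence, and end of the proof of Theorem \ref{T:approx}.}\label{Ss:exist}
Let $f_k$ be smooth and positive, with $f_k\to f\neq0$ in $L^p$. Let $\lambda_k\in(0,1]$ and $\delta_k\to0$. Corollary \ref{C:delta} gives $\delta_k$-solutions $u_k$ with densities $e^{\lambda_ku_k}f_k$. Write $\phi_k=u_k-\max u_k$ and $A_k=e^{\lambda_k\max u_k}$.

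Let $\mu_0$ be the measure from the proof of Lemma \ref{L:green}. Since $\det^{1/n}\leq\frac1n\tr$, for every $t>0$ we have
$$A_k^{1/n}e^{-t/n}\int_{\{\phi_k\geq-t\}}f_k^{1/n}d\mu_0\leq\frac1n\int\tr W_{u_k}\,d\mu_0=1.$$
By (\ref{E:decay}) and H\"older's inequality, the integral on the left is bounded away from zero for a large fixed $t$. So $A_k$ is bounded above. The densities are at most $A_kf_k$. Proposition \ref{P:apriori} therefore shows that $A_k$ is bounded away from zero, and that the sequence $\phi_k$ is bounded and equicontinuous. Along a subsequence $A_k\to A>0$, and $\phi_k$ converges uniformly. Moreover, by (\ref{E:CLN}),
$$0\leq\det W_{u_k}-e^{\lambda_ku_k}f_k\leq n\delta_k[W_{u_k}^{n-1}\Om]\to0\quad\mbox{in }L^1.$$
With $\lambda_k=1/k$, the limit of $\phi_k$ is a continuous solution with density $Af$. This is the existence statement of Proposition \ref{P:exist}. With $\lambda_k=1$, the $u_k$ themselves converge to a solution of
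\begin{equation}\label{E:exp}
\MA(u)=e^uf\,dV.
\end{equation}

Now let $\phi,f,f_k$ be as in Theorem \ref{T:approx}. Lemma \ref{L:comparison} with $\psi=0$ shows that $f\neq0$. Take smooth $h_k$ converging uniformly to $\phi$, and apply the above to $e^{-h_k}f_k$ with $\lambda_k=1$. The limit $u$ solves $\MA(u)=e^{u-\phi}f\,dV$. So does $\phi$, hence $u=\phi$. Theorem \ref{T:approx} follows with $\eta_k=u_k-h_k$.\qed

\begin{corollary}\label{C:viscosity}
Let $\phi$ be a continuous solution with continuous density $f$, and let $\chi$ be smooth near $x$. If $\phi-\chi$ has a local minimum at $x$ and $W_\chi(x)>0$, then $\det W_\chi(x)\leq f(x)$. If it has a local maximum at $x$, then $\det W_\chi(x)\geq f(x)$.
\end{corollary}
{\bf Proof.} Make the extremum strict by a perturbation of fourth order, and choose $f_k\to f$ uniformly. Then $u_k-\chi$ has an extremum of the same type at points $x_k\to x$. Compare the Hessians at $x_k$ and let $k\to\infty$.\qed

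\subsection{End of the proof of Proposition \ref{P:exist}.}
Let $\phi,\psi$ have the same density $f\geq c>0$. Normalize $\max(\psi-\phi)=0$ and put $Z=\{\psi=\phi\}$. We must show that $Z=M$. Let $u_k\to\phi$ and $v_k\to\psi$ be given by Theorem \ref{T:approx} for the same functions $f_k\geq c$.

\medskip
{\it Step 1: $Z$ has positive volume.} Otherwise there is a continuous $\chi\geq0$, equal to 1 on a neighborhood $U$ of $Z$, with $\|4^nf\chi\|_{p_0}<c_0$. For large $k$ take $\rho_k$ from Lemma \ref{L:barrier} with $h=4^nf_k\chi$. Fix $\sigma>0$ so small that, for large $k$, the function $(1-\sigma)v_k+\sigma\rho_k/2-u_k$ attains its maximum in $U$. At that point, for large $k$,
$$W_{u_k}-\delta_kg\geq(1-\sigma)W_{v_k}+\tfrac\sigma2W_{\rho_k}.$$
Apply $\det^{1/n}$ and divide by $f_k^{1/n}$. We get $1+o(1)\geq(1-\sigma)+2\sigma$, which is false.

\medskip
{\it Step 2: $1_Z$ is constant.} Let $\chi_s$ be smooth, equal to 0 on $(-\infty,-s]$ and to 1 on $[-s/2,\infty)$, with $0\leq\chi_s'\leq4/s$. Put $w_k=v_k-u_k$. Sum (\ref{E:basic}) over $T=W_{u_k}^jW_{v_k}^{n-1-j}$, and use (\ref{E:CLN}) and $\MA(\phi)=\MA(\psi)$. Since $\det W_{u_k}\geq c/2$ for large $k$, we obtain
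$$\int\chi_s'(w_k)\frac{|dw_k|^2}{\tr W_{u_k}}\leq C\int\chi_s'(w_k)[Q(dw_k)W_{u_k}^{n-1}]\leq Cs+o(1)\qquad(k\to\infty),$$
with $C$ independent of $s$. The measures $\tr W_{u_k}\,dV$ converge weakly to the finite measure $\nu=(n+\Delta\phi)dV$. By the Cauchy--Schwarz inequality,
$$\limsup_k\int|d(\chi_s(w_k))|\leq C\,\nu\big(\{-s\leq\psi-\phi\leq-s/2\}\big)^{1/2}.$$
By the Poincar\'e inequality, a constant multiple of the right hand side bounds the $L^1$-distance from $\chi_s(\psi-\phi)$ to the constants. As $s\to0$ this bound tends to zero, while $\chi_s(\psi-\phi)\to1_Z$. So $1_Z$ is constant almost everywhere. By Step 1 the closed set $Z$ has full measure, and $Z=M$.\qed

\section{Proof of Theorem \ref{T:sharp}.}

\subsection{The flat torus.}
For small $r$ let $m\geq0$ be a smooth function on $\HH/\ZZ^4$ with mean 1, supported in a ball of radius $r$, with $m\leq Cr^{-4}$. Put $f=(1+m)/2$ and solve $1+\Delta\phi=f$. Regarded as a function of the first coordinate on $\HH^n/\ZZ^{4n}$, $\phi$ is a smooth solution with density $f$. The Green function in dimension four has a pole of order two, so $\osc\phi\geq cr^{-2}$. On the other hand $\|f\|_p\leq Cr^{-4(1-1/p)}$. Letting $r\to0$ proves part (1).

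\subsection{Two HKT-manifolds.}
Let $\alpha\in(0,\frac12]$ and $a=\alpha/2$. For a quaternionic coordinate $q$ put $\om_q=q^{-1}dq$. If a function $u$ depends on $q$ only, then $Hu=(\Delta_qu)|dq|^2$, where $\Delta_q$ is the Laplacian of $\RR^4$. In particular $H\log|q|=2|\om_q|^2$. Also $d\log|q|=\operatorname{Re}\om_q$. So for a function of the variables $x_j=\log|q_j|$,
\begin{equation}\label{E:toric}
Hu=\sum_{j,k}u_{jk}\operatorname{Re}(\bar\om_{q_j}\om_{q_k})+2\sum_ju_j|\om_{q_j}|^2.
\end{equation}

{\it The manifold $M_3$.} This is the quotient of $(\HH\setminus0)\times(\HH^2\setminus0)$, with coordinates $(y,q,w)$, by the group generated by
$$(y,q,w)\mapsto(2y,q/2,w),\qquad(y,q,w)\mapsto(y,2q,2w).$$
It is a bundle of Hopf manifolds over a Hopf surface (for related constructions see \cite{V03}). Put $\kappa=-1$ and
$$U=\log|y|+\tfrac12\log R,\qquad R=|w|^2+|y|^2|q|^2.$$
The group changes $U$ by constants. With $\tau=|y|^2|q|^2/R$, formula (\ref{E:toric}) gives
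$$HU=2(1+\tau)|\om_y|^2+2\tau|\om_q|^2+2(1-\tau)|\om_w|^2+2\tau(1-\tau)|\om_y+\om_q-\om_w|^2.$$
Thus $HU\geq2|\om_y|^2+2(|y|^2|dq|^2+|dw|^2)/R$, and by continuity this holds also where $qw=0$. So $g=HU$ is an HKT-metric on $M_3$. Neither the manifold nor the metric depends on $\alpha$.

Write $\sigma=y/|y|\in S^3$. For a function $\gamma(\sigma)$ one has $H\gamma=(\Delta_{S^3}\gamma)|\om_y|^2$. The minimum of $g$ on the vectors with $\om_y=1$ equals $S=2(1+\tau)+\tau(1-\tau)$. Hence $n-1$ of the eigenvalues of $W_\gamma$ equal 1, and the remaining one is
\begin{equation}\label{E:base}
\det W_\gamma=1+\frac{\Delta_{S^3}\gamma}S,\qquad2\leq S\leq4.
\end{equation}

{\it The manifold $M_2$.} Put $\kappa=1+2/a$, and let $M_2$ be the quotient of $\HH^2\setminus0$ by $(y,q)\mapsto(2y,2^\kappa q)$. Define a smooth function $U$ on $\HH^2\setminus0$ by
$$|y|^2e^{-2U}+|q|^2e^{-2\kappa U}=1.$$
The generator adds $\log2$ to $U$. As a function of $(\log|y|,\log|q|)$, $U$ has a convex epigraph. So (\ref{E:toric}) gives $HU\geq\frac2\kappa(e^{-2U}|dy|^2+e^{-2\kappa U}|dq|^2)$, and again $g=HU$ is an HKT-metric.

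\medskip
We treat both manifolds together, setting $w=1$ and $\om_w=0$ on $M_2$. On the open set $M'=\{y\neq0,\ w\neq0\}$ put
$$z=\log|q|-\log|w|-\kappa\log|y|\in[-\infty,\infty).$$
Then $U=\log|y|+\log|w|+U_0(z)$, where $U_0$ is increasing, $U_0(z)=O(e^{2z})$ as $z\to-\infty$, and $U_0(z)\to\infty$ as $z\to\infty$. In both cases
\begin{equation}\label{E:kappa}
\kappa a(\kappa a-2)=a(a+2)=:\lambda_a,\qquad\tfrac\kappa2\big(\tfrac\kappa2-2\big)>0.
\end{equation}
Let $G$ be the group generated by the maps $(y,q,w)\mapsto(ty,t^\kappa q,w)$, $t>0$, and by left multiplications of $q$ by unit quaternions. On $M_3$ we also include the maps $(y,q,w)\mapsto(y,tq,tw)$ and left multiplications of $w$ by unit quaternions. Then $G$ acts as a compact group of hypercomplex isometries. On $M'$ the $G$-invariant functions are the functions of $(\sigma,z)$.

\subsection{A lower barrier.}
Let $\varrho$ be the distance from 1 on $S^3$, and let $\mathcal C=\{\varrho\geq\pi-a\}$, a spherical cap of radius $a$.

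\begin{proposition}\label{P:rough}
Let $M$ be $M_2$ or $M_3$. For every $B$ there is $\delta_*>0$ with the following property. Let $\phi$ be a $G$-invariant continuous solution with $\osc\phi\leq B$, whose density is continuous and is smaller than $\delta_*$ on $M'\cap\{\sigma\notin\mathcal C\}$. Then $\phi\notin C^\alpha(M)$.
\end{proposition}
{\bf Proof.} {\it Step 1: the barrier.} The function $1+\sin((1+a)\varrho)/\sin\varrho$ is negative for $2\pi/(2+a)<\varrho<\pi$, and $2\pi/(2+a)<\pi-a$. So there is a smooth function $b$ on $S^3$ which agrees with it outside $\mathcal C$ and is negative on $\mathcal C$. We have
\begin{equation}\label{E:b}
\Delta_{S^3}b+\lambda_ab=\lambda_a\ \mbox{ outside }\mathcal C,\qquad b(1)=2+a.
\end{equation}
Put
$$k(x)=\tfrac12\log(1+e^{2x}),\qquad v(\sigma,t)=\eps\big(b(\sigma)e^{at}+e^{t/2}\big).$$
Choose $t_0\leq0$ such that $v<0$ on $\mathcal C\times(-\infty,t_0]$. Choose $z_0$ with $U_0(z_0)\geq B+1$. Finally choose the constant $\eps>0$ so small that
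\begin{equation}\label{E:small}
v\leq\min\big(1,k(t_0-z_0)\big),\qquad v_t\leq\tfrac14\qquad\mbox{for }t\leq t_0.
\end{equation}
Write $\psi(\sigma,z)=U_0(z)+\phi(\sigma,z)$ and $\psi_0(\sigma)=\phi(\sigma,-\infty)$. We will show that, if $\delta_*$ is small,
\begin{equation}\label{E:lower}
\psi(\sigma,z)-\psi_0(\sigma)\geq v(\sigma,t)-k(t-z)\qquad(\sigma\in S^3,\ z\in\RR,\ t\leq t_0).
\end{equation}
This implies the proposition. Indeed, take $\sigma=1$, and for very negative $z$ define $t$ by $e^{2(t-z)}=\eps e^{at}$. Since $k(x)\leq e^{2x}/2$, we get
$$\phi(1,z)-\phi(1,-\infty)\geq c\,e^{2az/(2-a)}-Ce^{2z}.$$
The two values are taken at points at distance $O(e^z)$ from each other, and $2a/(2-a)<\alpha$.

\medskip
{\it Step 2: a point of contact.} By Lemma \ref{L:smooth}, $U+\phi$ is subharmonic on quaternionic lines. The mean value inequality in the variable $q$ gives $\psi\geq\psi_0$. Restriction to $q=0$ shows that $\log|y|+\psi_0(\sigma)$ is subharmonic in $y$. By convolution on the group $S^3$, for any $\eta>0$ there is a smooth $\psi_1(\sigma)$ with the same property and with $|\psi_1-\psi_0|\leq\eta$.

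Suppose (\ref{E:lower}) fails. Then for small $\eta$ the function
$$\Phi(\sigma,z,t)=v(\sigma,t)-k(t-z)+\psi_1(\sigma)-\psi(\sigma,z),\qquad t\leq t_0,$$
has supremum larger than $\eta$. Wherever $\Phi>\eta$ we have $v>k(t-z)+\psi-\psi_0>0$. So there $\sigma\notin\mathcal C$, and by (\ref{E:small}) also $z<z_0$ and $t<t_0$. Along a maximizing sequence $v$ stays away from zero, so $t$ is bounded below. Then $z$ is bounded below too, because $k(t-z)<1$. Hence $\Phi$ has a maximum at an interior point.

At this point put $\theta:=k'(t-z)=v_t\in(0,\frac14]$. Note that $k''=2\theta(1-\theta)$ and $e^{2z}\leq e^{2t}/\theta$. From $v>0$ and the identities
$$v_t-av=(\tfrac12-a)\eps e^{t/2},\qquad v_{tt}=(a+\tfrac12)v_t-\tfrac a2v$$
we get $\theta\geq\eps e^{t/2}/4$ and $0\leq v_{tt}\leq\frac34\theta$. Therefore
$$D:=-\Phi_{tt}=2\theta(1-\theta)-v_{tt}\in(0,2\theta].$$

\medskip
{\it Step 3: the Hessian of the barrier.} On the covering space consider, for a real parameter $r$,
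$$\Psi_r=\Big(\log|y|+\psi_1(\sigma)+v(\sigma,r-\kappa\log|y|)\Big)+\Big(\log|w|-k(r-\log|q|+\log|w|)\Big).$$
Then $\Psi_r-U-\phi=\Phi(\sigma,z,r-\kappa\log|y|)$ has a local maximum at a pair $(x_0,r_0)$ lying over the point of Step 2. As $D>0$, the equation $\pt_r\Psi_r=0$ defines a smooth function $r(x)$ near $x_0$. Put $\Psi(x)=\Psi_{r(x)}(x)$. Then $\phi-(\Psi-U)$ has a local minimum at $x_0$, and there
$$W_{\Psi-U}=H\Psi=H\Psi_{r_0}+D^{-1}Q(d\,\pt_r\Psi_r).$$

The first bracket in $\Psi_r$ depends on $y$ only. By the choice of $\psi_1$, (\ref{E:kappa}) and (\ref{E:b}), the operator $|y|^2\Delta_y$ applied to it gives at least
$$\Delta_{S^3}v+\kappa^2v_{tt}-2\kappa v_t\geq\eps\lambda_ae^{at}.$$
By (\ref{E:toric}), the Hessian of the second bracket is $2|\theta\om_q+(1-\theta)\om_w|^2$. Hence, for some quaternion $\xi$,
$$H\Psi\geq\eps\lambda_ae^{at}|\om_y|^2+2|\theta\om_q+(1-\theta)\om_w|^2+D^{-1}\big|\xi\om_y+2\theta(1-\theta)(\om_q-\om_w)\big|^2.$$
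This form is positive definite. We compute its determinant relative to $|\om_y|^2+|\om_q|^2+|\om_w|^2$. On $M_3$ it equals $8\eps\lambda_ae^{at}\theta^2(1-\theta)^2/D$, since the matrix with rows $(\theta,1-\theta)$ and $(1,-1)$ has determinant $-1$. On $M_2$ we drop the middle term and get at least half of this expression. In both cases the determinant is at least $\eps\lambda_ae^{at}\theta$.

On the compact set $\{z\leq z_0\}\subset M'$ the metric $g$ is comparable to the smooth metric $|\om_y|^2+e^{2z}|\om_q|^2+|\om_w|^2$. So, relative to $g$,
$$\det H\Psi\geq\frac{\eps\lambda_ae^{at}\theta}{Ce^{2z}}\geq\frac{\eps\lambda_a}Ce^{(a-2)t}\theta^2\geq\frac{\eps^3\lambda_a}{16C}e^{(a-1)t}\geq\frac{\eps^3\lambda_a}{16C}=:\delta_*.$$
The number $\delta_*$ depends only on $a$ and $B$. Since $\sigma\notin\mathcal C$ at $x_0$, the density there is less than $\delta_*$. This contradicts Corollary \ref{C:viscosity} and proves (\ref{E:lower}).\qed

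\subsection{End of the proof of Theorem \ref{T:sharp}.}
{\it Part (3).} Let $\chi\geq0$ be a smooth non-zero $G$-invariant function on $M_2$ with compact support in $M'\cap\{\sigma\in\mathcal C\}$. Take $e^F=\chi+\delta$ with $0<\delta\leq1$. The solution $\phi$ of (\ref{E:CY}) is $G$-invariant by uniqueness. By Lemma \ref{L:comparison}, $A$ does not exceed the constant $A_0$ which Proposition \ref{P:exist} attaches to $\chi$. So Theorem \ref{T:main}(1) bounds $\osc\phi$ by a number $B$ independent of $\delta$. If $A_0\delta<\delta_*$, Proposition \ref{P:rough} shows that $\phi\notin C^\alpha$.

\medskip
{\it Part (2).} Solutions pull back to the product with a flat torus, so it is enough to consider $M_3$. Below $C,C_1$ are independent of $a$ and $\delta$. Let $m\geq0$ be a smooth function on $S^3$ with mean 2, supported in $\mathcal C$, with $m\leq Ca^{-3}$. Solve $\Delta_{S^3}\gamma=m-2$ with $\max\gamma=0$. The Green function of $S^3$ has a pole of order one, so $\gamma\geq-C/a$.

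For $0<\delta\leq1$ let $u$ be the solution of (\ref{E:exp}) with $f=m(\sigma)+\delta$. It is unique, hence $G$-invariant. We bound it using Corollary \ref{C:viscosity} and (\ref{E:base}). At a minimum point of $u-\gamma/2$,
$$(m+\delta)e^u\geq1+\frac{m-2}{2S}\geq\frac{m+2}8,$$
so $e^u\geq\frac18$ there. At a maximum point of $u-3\gamma$,
$$(m+\delta)e^u\leq1+\frac{3m-6}S\leq\frac{3m}2,$$
so $e^u\leq\frac32$ there. It follows that $|u|\leq C_1/a$ on $M_3$.

Put $B=1+2C_1/a$ and take $\delta_*$ from Proposition \ref{P:rough}. Fix $\delta$ with $\delta e^{C_1/a}<\delta_*/2$. The density $f_0=(m+\delta)e^u$ of $u$ is continuous, positive, $G$-invariant, and smaller than $\delta_*/2$ where $\sigma\notin\mathcal C$.

Choose smooth $G$-invariant functions $F_j$ converging uniformly to $\log f_0$. Let $(\phi_j,A_j)$ be the corresponding solutions of (\ref{E:CY}); the $\phi_j$ are $G$-invariant. Lemma \ref{L:comparison} gives $A_j\to1$. By Theorem \ref{T:main} the sequence $\phi_j$ is relatively compact in $C(M)$, and every limit point has density $f_0$. By uniqueness $\phi_j\to u-\max u$ uniformly. So for large $j$ we have $\|\phi_j\|_\infty\leq B\leq C/\alpha$, and $A_je^{F_j}<\delta_*$ where $\sigma\notin\mathcal C$. By Proposition \ref{P:rough}, $\phi_j\notin C^\alpha(M_3)$.\qed

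\end{document}
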